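\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Berezin and Bergman Estimates without Dyadic Systems]
{Weighted Berezin and Bergman Estimates on the Unit Ball without Dyadic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Rahm, Tchoundja and Wick for the
Bergman projection, the Berezin transform and related operators on weighted
Lebesgue spaces of the unit ball. The proof uses no dyadic system, covering
lemma, maximal function or interpolation theorem. It also gives the lower
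bound with the optimal power $1/p$ of the B\'ekoll\'e--Bonami constant, in
place of $1/(2p)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Bn$ be the unit ball of $\C^n$ and $dV$ Lebesgue measure. Write
$z\overline{w}=\sum_i z_i\overline{w_i}$ and $h(z)=1-\abs{z}^2$. For real $t$
put $dv_t=c_th^t\,dV$, where $c_t$ gives total mass one if $t>-1$, and $c_t=1$
otherwise. A weight is a locally integrable function $u$ on $\Bn$ that is
positive almost everywhere, and $L^p_b(u)$ stands for $L^p(u\,dv_b)$.

Fix real numbers $a,b$ with $a+b>-1$ and set $N:=n+1+a+b$. We are concerned
with the norms on $L^p_b(u)$ of the operators
\[
S_{a,b}f(z):=h(z)^a\int_{\Bn}\frac{f(w)\,dv_b(w)}{(1-z\overline{w})^{N}},
\qquad
S^+_{a,b}f(z):=h(z)^a\int_{\Bn}\frac{f(w)\,dv_b(w)}{\abs{1-z\overline{w}}^{N}}.
\]
These norms are governed by averages over the Carleson tents $T_0:=\Bn$ and
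\[
T_z:=\Bigl\{w\in\Bn:\Bigl|1-\frac{z}{\abs{z}}\overline{w}\Bigr|<1-\abs{z}\Bigr\},
\qquad z\in\Bn\setminus\{0\}.
\]
For $b>-1$, the relevant characteristic is
\begin{equation}\label{E:char}
[u,\sigma]_{D_{p,a,b}}:=\sup_{z\in\Bn}
\left(\frac{\int_{T_z}\sigma\,dv_b}{v_b(T_z)}\right)^{p-1}
\frac{\int_{T_z}uh^{pa}\,dv_b}{v_b(T_z)}\;
v_b(T_z)^{\frac{-pa}{n+1+b}}.
\end{equation}
Of the two expressions for it given in \cite{RTW}, this is the one used in the
proofs there. The other has $v_{pa+b}(T_z)$ in a denominator, and is comparable
to \eqref{E:char} whenever that volume is finite.

We prove the following form of the main theorem of \cite{RTW}. Here and below
$p'=p/(p-1)$, and implied constants never depend on weights, functions or
points of the ball.

\begin{theorem}\label{T:main}
Let $1<p<\infty$, $a+b>-1$, and let $u$ be a weight. Denote by $\norm{\cdot}$
the operator norm on $L^p_b(u)$. If $b>-1$ and $\sigma=u^{-p'/p}$, then
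\[
[u,\sigma]_{D_{p,a,b}}^{\frac1p}
\lesssim\norm{S_{a,b}}\le\norm{S^+_{a,b}}
\lesssim[u,\sigma]_{D_{p,a,b}}^{\max\{1,\frac{1}{p-1}\}}.
\]
If $b\le-1$, $\psi=u^{-p'/p}h^{-(p'b+pa)/p}$ and $\nu=\psi^{-p/p'}$, then
\[
[\psi,\nu]_{D_{p',b,a}}^{\frac{1}{p'}}
\lesssim\norm{S_{a,b}}\le\norm{S^+_{a,b}}
\lesssim[\psi,\nu]_{D_{p',b,a}}^{\max\{1,\frac{1}{p'-1}\}}.
\]
\end{theorem}

In \cite{RTW} the exponents on the left are $\frac1{2p}$ and $\frac1{2p'}$.
The characteristics are bounded below by a positive constant, so
Theorem~\ref{T:main} contains that statement. The choices $a=0$ and $a=n+1+b$
give the estimates for the Bergman projection and the Berezin transform.

The weights for which the Bergman projection is bounded were found by
B\'ekoll\'e and Bonami \cite{BB,Bek}. Pott and Reguera \cite{PR} obtained the
sharp upper bound in one variable, and Sehba \cite{Seh} gave a proof of it
without extrapolation. Rahm, Tchoundja and Wick \cite{RTW} treated the ball.
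They build finitely many Bergman trees from the adjacent dyadic systems of
Hyt\"onen and Kairema, dominate $S^+_{a,b}$ by sums over these trees, and
estimate the sums with weighted maximal functions. Their lower bound rests on
two lemmas from \cite{Bek}, one for small tents and one for large tents.
Later work on more general domains \cite{HWW} and on weak--type bounds
\cite{CNSW} is also dyadic.

Our proof of the upper bound replaces all of this structure by one integral
operator $G$, with kernel $\abs{1-z\overline{w}}^{-M}$ for a large $M$. The
average $g\mapsto G(g\omega)/G\omega$ is bounded on $L^q(\omega)$ uniformly in
the weight $\omega$. This follows in a few lines from the triangle inequality
and H\"older's inequality. Summing geometric series then gives a pointwise
bound for the Bergman projection by one such average and the adjoint of
another, and the theorem can be read off.

Several ideas are borrowed. The inequality \eqref{E:parts}, which bounds the
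averages, is the ``integration by parts'' inequality of potential theory; see
\cite[Section 2]{GV}, and also \cite{VW} for the related weighted
inequalities. The shape of Lemma~\ref{L:dom} is that of Lerner's pointwise
estimate for the maximal function \cite{Ler}. Raising the operator to the power
$p-1$ is the device used in \cite{RTW}, following Lacey \cite{Lac}. The lower
bound uses the rank--one identity from the work of Stroethoff and Zheng on
Toeplitz products \cite{SZ} (see \cite{Miao} for $p\ne2$), and we claim no
novelty for that method; for the power $1/2$ when $n=1$ and $p=2$, compare
\cite{AC}. All of these ingredients are proved below in the form we need.

Section~\ref{S:back} fixes notation and recalls elementary facts about the
ball. Section~\ref{S:dom} contains the two lemmas on averaging operators, and
Section~\ref{S:proof} proves Theorem~\ref{T:main}. An example in
Section~\ref{S:sharp} shows that the power $1/p$ is optimal, and
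Section~\ref{S:concl} closes with a remark.

\section{Background and Notation}\label{S:back}

We work with the single measure $dv:=h^{a+b}\,dV$. For $f\ge0$ we write
$f(E)=\int_Ef\,dv$, and $L^p(\omega)$ means $L^p(\omega\,dv)$. Put
$d(z,w):=\abs{1-z\overline{w}}$ and
\[
Pf(z):=\int_{\Bn}\frac{f(w)\,dv(w)}{(1-z\overline{w})^N},\qquad
P^+f(z):=\int_{\Bn}\frac{f(w)\,dv(w)}{d(z,w)^N}.
\]
For a weight $\omega$, let
\[
\tau:=\omega^{1-p'},\qquad
[\omega]_p:=\sup_{z\in\Bn}\frac{\omega(T_z)\,\tau(T_z)^{p-1}}{(1-\abs{z})^{Np}}.
\]
Then $\omega=\tau^{1-p}$ and $[\tau]_{p'}=[\omega]_p^{p'-1}$. Taking $z=0$ shows
that $\omega$ and $\tau$ are $v$--integrable when $[\omega]_p<\infty$, and, by
H\"older's inequality, that $[\omega]_p\ge v(\Bn)^p$.

We use three textbook facts. First, $d^{1/2}$ satisfies the triangle inequality
on the closed ball \cite[Proposition 5.1.2]{Rud}, so that
\begin{equation}\label{E:tri}
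d(w,y)\le4\max\{d(z,w),d(z,y)\},\qquad z,w,y\in\overline{\Bn}.
\end{equation}
Second, the involutive automorphism $\varphi_\lambda$ of $\Bn$ that exchanges
$\lambda$ and $0$ satisfies \cite[Theorem 2.2.2]{Rud}
\begin{equation}\label{E:mob}
1-\varphi_\lambda(z)\overline{\varphi_\lambda(w)}
=\frac{h(\lambda)(1-z\overline{w})}{(1-z\overline{\lambda})(1-\lambda\overline{w})}.
\end{equation}
Third, for each $s>-1$,
\begin{equation}\label{E:vol}
\int_{T_z}h^s\,dV\simeq(1-\abs{z})^{n+1+s}.
\end{equation}
(For $z\neq0$, rotate $z$ onto the first axis and integrate out the other
variables. This leaves a constant times the integral of
$(1-\abs{\zeta}^2)^{n-1+s}$ over the part of the unit disc where
$\abs{1-\zeta}<1-\abs{z}$.)

At a fixed point $z$, the kernels can be expressed through the tents along the
radius to $z$. Write $z=\abs{z}\xi$ with $\abs{\xi}=1$, let $J\ge0$ be the
integer with $2^{-J-1}<1-\abs{z}\le2^{-J}$, and set
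\[
T^j:=T_{(1-2^{-j})\xi},\qquad 0\le j\le J.
\]
Thus $T^0=\Bn$ and $T^j=\{w\in\Bn:d(\xi,w)<2^{-j}\}$ for $j\ge1$. Since
$d(z,w)\ge1-\abs{z}$ and $\abs{d(z,w)-d(\xi,w)}\le1-\abs{z}$, we have
\[
d(z,w)\simeq2^{-J}+d(\xi,w)\simeq2^{-i},
\]
where $i$ is the largest index in $\{0,\dots,J\}$ with $w\in T^i$. For $s>0$
this gives $d(z,w)^{-s}\simeq\sum_{j=0}^{i}2^{js}$, and therefore
\begin{equation}\label{E:layers}
\int_{\Bn}\frac{f(w)\,dv(w)}{d(z,w)^s}\simeq\sum_{j=0}^J2^{js}f(T^j),
\qquad f\ge0.
\end{equation}

\section{Domination by Averaging Operators}\label{S:dom}

In this section $1<p\le2$. Fix $M:=2Np'$, so that $M\ge M(p-1)>Np$, and let
\[
Gf(z):=\int_{\Bn}\frac{f(w)\,dv(w)}{d(z,w)^M}.
\]
If $\omega$ is a $v$--integrable weight, then
$2^{-M}\omega(\Bn)\le G\omega<\infty$ on $\Bn$, and we may define
\[
A_\omega g:=\frac{G(g\omega)}{G\omega},\qquad
A_\omega^*g:=G\Bigl(\frac{g\omega}{G\omega}\Bigr).
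\]
The kernel of $G$ is symmetric, so these operators are adjoint to each other
with respect to $\omega\,dv$. The first lemma is a version of Hardy's
inequality.

\begin{lemma}\label{L:hardy}
Let $1<q<\infty$ and let $\omega$ be any $v$--integrable weight. Then $A_\omega$
and $A^*_\omega$ are bounded on $L^q(\omega)$, with bounds depending only on $q$
and $M$.
\end{lemma}

\begin{proof}
Since $q$ is arbitrary, by duality it suffices to treat $A^*_\omega$. By
monotone convergence we may take $g\ge0$ bounded and compactly supported in
$\Bn$. Put $f=g\omega/G\omega$ and $F=Gf=A_\omega^*g$. Then $f$ is integrable
with compact support, so $F$ is bounded and belongs to $L^q(\omega)$.

Fix $z$. The measure $d\mu(w)=d(z,w)^{-M}f(w)\,dv(w)$ has total mass $F(z)$.
Let $r$ be a median of $d(z,\cdot)$ for $\mu$, so that each of the sets
\[
X=\{w:d(z,w)\le r\},\qquad Y=\{y:d(z,y)\ge r\}
\]
has $\mu$--measure at least $F(z)/2$. If $w\in X$ and $y\in Y$, then
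$d(w,y)\le4d(z,y)$ by \eqref{E:tri}. Hence
$F(w)\ge4^{-M}\mu(Y)\ge4^{-M}F(z)/2$ for all $w\in X$. Raising this to the power
$q-1$ and integrating over $X$ against $\mu$ gives
\begin{equation}\label{E:parts}
F(z)^q\le C\,G(fF^{q-1})(z),\qquad C=2^q4^{M(q-1)}.
\end{equation}
Now integrate against $\omega\,dv$, and use the symmetry of $G$ and H\"older's
inequality:
\[
\norm{F}^q_{L^q(\omega)}\le C\int_{\Bn}fF^{q-1}\,G\omega\,dv
=C\int_{\Bn}gF^{q-1}\omega\,dv
\le C\norm{g}_{L^q(\omega)}\norm{F}_{L^q(\omega)}^{q-1}.
\]
Thus $\norm{F}_{L^q(\omega)}\le C\norm{g}_{L^q(\omega)}$.
\end{proof}

\begin{lemma}\label{L:dom}
Let $1<p\le2$ and $[\omega]_p<\infty$. For $f\ge0$ we have, everywhere in $\Bn$,
\[
(P^+f)^{p-1}\lesssim[\omega]_p\,
A^*_\omega\Bigl(\omega^{-1}\bigl(A_\tau(f/\tau)\bigr)^{p-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\gamma:=(M-N)p$. We show that
\begin{equation}\label{E:two}
(P^+f)^{p-1}\lesssim G\bigl(h^\gamma(Gf)^{p-1}\bigr)
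\qquad\text{and}\qquad
h^\gamma\lesssim\frac{[\omega]_p}{(G\tau)^{p-1}\,G\omega}.
\end{equation}
Inserting the second inequality into the first gives the lemma, because
$Gf/G\tau=A_\tau(f/\tau)$. Fix $z$, and let $T^0\supset\dots\supset T^J$ be the
tents in \eqref{E:layers}. In both parts we use that $x\mapsto x^{p-1}$ is
subadditive.

By \eqref{E:tri}, $d(w,y)\lesssim2^{-j}$ for $w,y\in T^j$, so
$Gf\gtrsim2^{jM}f(T^j)$ on $T^j$. By \eqref{E:vol},
$\int_{T^j}h^\gamma\,dv\simeq2^{-j(N+\gamma)}$. Therefore
\[
2^{jM}\int_{T^j}h^\gamma(Gf)^{p-1}\,dv
\gtrsim2^{j(Mp-N-\gamma)}f(T^j)^{p-1}=\bigl(2^{jN}f(T^j)\bigr)^{p-1}.
\]
Sum over $j$ and apply \eqref{E:layers}, with $s=M$ on the left and $s=N$ on the
right. This proves the first inequality in \eqref{E:two} at $z$.

For $0\le j,k\le J$, both $T^j$ and $T^k$ lie in $T^{\min\{j,k\}}$, and
$\min\{j,k\}\ge j+k-J$. So
$\tau(T^j)^{p-1}\omega(T^k)\le[\omega]_p2^{Np(J-j-k)}$, and \eqref{E:layers}
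gives
\[
G\tau(z)^{p-1}\,G\omega(z)
\lesssim[\omega]_p\,2^{JNp}\sum_{j=0}^J2^{j(M(p-1)-Np)}\sum_{k=0}^J2^{k(M-Np)}
\simeq[\omega]_p\,2^{J\gamma},
\]
since by the choice of $M$ each sum is comparable to its last term. As
$h(z)\simeq2^{-J}$, this is the second inequality in \eqref{E:two}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

A change of weight reduces both cases of the theorem to one statement about $P$.
Put $\omega:=uh^{(p-1)a}$. Then
\[
S_{a,b}(h^af)=c_bh^aPf,\qquad S^+_{a,b}(h^af)=c_bh^aP^+f,\qquad
\norm{h^af}^p_{L^p_b(u)}=c_b\norm{f}^p_{L^p(\omega)}.
\]
So the norms of $S_{a,b}$ and $S^+_{a,b}$ on $L^p_b(u)$ are $c_b$ times those of
$P$ and $P^+$ on $L^p(\omega)$.

If $b>-1$, then $uh^{pa}\,dv_b=c_b\,\omega\,dv$ and
$\sigma\,dv_b=c_b\,\tau\,dv$, so \eqref{E:vol} gives
\[
[u,\sigma]_{D_{p,a,b}}\simeq[\omega]_p.
\]
If $b\le-1$, then $a>0$, $\psi h^{p'b}\,dv_a=c_a\,\tau\,dv$ and
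$\nu\,dv_a=c_a\,\omega\,dv$, so \eqref{E:vol} gives
\[
[\psi,\nu]_{D_{p',b,a}}\simeq[\tau]_{p'}=[\omega]_p^{p'-1}.
\]
In either case the assertion of the theorem becomes
\begin{equation}\label{E:goal}
[\omega]_p^{\frac1p}\lesssim\norm{P}_{L^p(\omega)\to L^p(\omega)}
\le\norm{P^+}_{L^p(\omega)\to L^p(\omega)}
\lesssim[\omega]_p^{\max\{1,\frac1{p-1}\}}.
\end{equation}
The middle inequality holds because $\abs{Pf}\le P^+\abs{f}$.

\subsection{Proof of the Lower Bound}
Suppose that $\mathcal{A}:=\norm{P}_{L^p(\omega)\to L^p(\omega)}$ is finite. The
coefficients of the binomial series $(1-x)^N=\sum_m\beta_mx^m$ satisfy
$\abs{\beta_m}\lesssim(m+1)^{-N-1}$. By the multinomial theorem,
\[
(z\overline{w})^m=\sum_{\abs{\alpha}=m}e_\alpha(z)\overline{e_\alpha(w)},
\qquad e_\alpha(z):=\sqrt{\abs{\alpha}!/\alpha!}\;z^\alpha,
\]
and taking $w=z$ shows that $\abs{e_\alpha}\le1$ on $\Bn$. This sum has at most
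$(m+1)^{n-1}$ terms and $N>n$, so $\sum_\alpha|\beta_{\abs{\alpha}}|<\infty$.

Fix $\lambda\in\Bn$. Put $g_\alpha=e_\alpha\circ\varphi_\lambda$ and
$k(z)=h(\lambda)^{N/2}(1-z\overline{\lambda})^{-N}$. Raising \eqref{E:mob} to the
power $N$ (the branches agree at $z=w=0$, hence everywhere) gives
\[
k(z)\overline{k(w)}
=\frac{\bigl(1-\varphi_\lambda(z)\overline{\varphi_\lambda(w)}\bigr)^N}
{(1-z\overline{w})^N}
=\sum_\alpha\beta_{\abs{\alpha}}
\frac{g_\alpha(z)\overline{g_\alpha(w)}}{(1-z\overline{w})^N}.
\]
Integrating against a bounded, compactly supported $f(w)$, we get
$k\int f\overline{k}\,dv=\sum_\alpha\beta_{\abs{\alpha}}\,g_\alpha
P(\overline{g_\alpha}f)$. Since $\abs{g_\alpha}\le1$, Minkowski's inequality
yields
\begin{equation}\label{E:rankone}
\Bigl|\int_{\Bn}f\overline{k}\,dv\Bigr|\,\norm{k}_{L^p(\omega)}
\lesssim\mathcal{A}\norm{f}_{L^p(\omega)}.
\end{equation}

On $T_\lambda$ we have $d(\cdot,\lambda)\le2(1-\abs{\lambda})$, so
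$\abs{k}\gtrsim(1-\abs{\lambda})^{-N/2}$ there. Let
$E=T_\lambda\cap\{\tau\le R\}\cap\{h\ge1/R\}$, with $R$ so large that
$\tau(E)>0$, and take $f=\unit_E\,\tau k/\abs{k}$. Then
$\norm{f}_{L^p(\omega)}^p=\tau(E)<\infty$, and \eqref{E:rankone} gives
\[
(1-\abs{\lambda})^{-N}\,\tau(E)^{1/p'}\,\omega(T_\lambda)^{1/p}
\lesssim\mathcal{A}.
\]
Letting $R\to\infty$ and taking the supremum over $\lambda$, we obtain
$[\omega]_p^{1/p}\lesssim\mathcal{A}$.

\subsection{Proof of the Upper Bound}
Suppose that $[\omega]_p<\infty$. First let $1<p\le2$ and $f\ge0$. Take
$L^{p'}(\omega)$ norms in Lemma~\ref{L:dom}, and apply Lemma~\ref{L:hardy} to
$A^*_\omega$ and then to $A_\tau$:
\begin{align*}
\norm{P^+f}_{L^p(\omega)}^{p-1}
&\lesssim[\omega]_p\norm{\omega^{-1}\bigl(A_\tau(f/\tau)\bigr)^{p-1}}_{L^{p'}(\omega)}
=[\omega]_p\norm{A_\tau(f/\tau)}_{L^p(\tau)}^{p-1}\\
&\lesssim[\omega]_p\norm{f/\tau}_{L^p(\tau)}^{p-1}
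=[\omega]_p\norm{f}_{L^p(\omega)}^{p-1}.
\end{align*}
If $p>2$, then $p'<2$. The kernel of $P^+$ is symmetric, so duality and the case
just proved give
\[
\norm{P^+}_{L^p(\omega)\to L^p(\omega)}
=\norm{P^+}_{L^{p'}(\tau)\to L^{p'}(\tau)}
\lesssim[\tau]_{p'}^{\frac1{p'-1}}=[\omega]_p.
\]
This proves \eqref{E:goal}, and with it Theorem~\ref{T:main}. \qed

\section{A Sharp Example}\label{S:sharp}

The power $1/p$ in \eqref{E:goal} cannot be increased. For $R\ge1$, let
$\omega=R$ on $\{\abs{z}<1/2\}$ and $\omega=1$ elsewhere. Since
$1\le\omega\le R$, the unweighted case of \eqref{E:goal} gives
$\norm{P^+}_{L^p(\omega)\to L^p(\omega)}\lesssim R^{1/p}$. On the other hand,
$[\omega]_p\ge\omega(\Bn)\tau(\Bn)^{p-1}\gtrsim R$. Letting $R\to\infty$ shows
that the exponents in both lower bounds of Theorem~\ref{T:main} are optimal,
for all admissible $n$, $p$, $a$ and $b$.

\section{Conclusion}\label{S:concl}

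Complex analysis entered only in the lower bound, through \eqref{E:mob}.
Lemma~\ref{L:hardy} rests on the symmetry of $d$ and on \eqref{E:tri}, and
Lemma~\ref{L:dom} uses in addition only \eqref{E:vol} and \eqref{E:layers}. It
is natural to ask whether the same argument can replace the dyadic structures
on the finite type domains of \cite{HWW}, where the volume of a tent is no
longer a fixed power of its height.

\end{document}
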